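\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[french,english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\Na}{\mathcal N_{a,\ell}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathbf d}
\newcommand{\du}{\overline{\mathbf d}}
\newcommand{\dl}{\underline{\mathbf d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Li}{Li}

\title{A short proof of Artin's conjecture among almost primes, under GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized primitive root modulo $n$ is an integer whose order in $(\Z/n\Z)^*$ is as large as possible. Let $a$ be neither $-1$ nor a square. Assuming the generalized Riemann hypothesis (GRH), Péringuey determined the density, among integers with at most $\ell$ prime factors, of those admitting $a$ as a generalized primitive root.

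We give a short proof of this theorem, explicit constant included. An elementary counting argument reduces all the analysis to classical estimates for a single prime. The density is then the probability that certain maxima of $\ell$ independent variables are even, and the binomial theorem evaluates it.
\end{abstract}

\selectlanguage{french}
\begin{abstract}
Péringuey a calculé, sous GRH, la proportion des entiers à au plus $\ell$ facteurs premiers modulo lesquels un entier fixé est d'ordre maximal. Nous en donnons une preuve courte, constante comprise, qui se ramène à des estimations classiques portant sur un seul nombre premier et à la formule du binôme.
\end{abstract}
\selectlanguage{english}

\tableofcontents

\section{Introduction}

An integer $a$ is a primitive root modulo a prime $p$ when its order modulo $p$ is $p-1$. Artin predicted in 1927 that this happens for a positive proportion of primes, unless $a$ is $-1$ or a square. Hooley \cite{Hooley} proved this under GRH and determined the proportion. For the unconditional work of Gupta, Murty and Heath-Brown, and for the many variants of the problem, see Moree's survey \cite{Moree}.

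For an arbitrary modulus $n$, call $a$ a \emph{generalized primitive root} if $(a,n)=1$ and $\ord_n(a)$ equals the exponent $\lambda(n)$ of $(\Z/n\Z)^*$. The moduli with this property have lower density zero (Li \cite{Li}). Under GRH they have positive upper density for all $a$ outside an explicit exceptional set (Li and Pomerance \cite{LP}). Péringuey \cite{Per} (see also \cite{Thesis}) showed that this oscillation disappears among the \emph{$\ell$-almost primes}, the integers with at most $\ell$ prime factors counted with multiplicity. Our purpose is to give a simpler proof of his theorem.

Throughout, $p$ and $q$ are primes, $\nu_q$ is the $q$-adic valuation and $\xi_M$ is a primitive $M$-th root of unity. We fix $\ell\ge1$ and an integer $a\ne-1$ that is not a square; implied constants may depend on both. Write $a=a_1a_2^2$ with $a_1$ squarefree, and let $h$ be maximal such that $a$ is an $h$-th power. Then $h$ is odd, and $a$ is a $q$-th power exactly when $q\mid h$. By GRH we mean the Riemann hypothesis for the Dedekind zeta functions of the fields $\Q(\xi_q,\sqrt[q]a)$.

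For a prime $q$, left out of the notation, and for $m\ge1$, put
\[
t_m=\frac1{\varphi(q^m)},\qquad b_m=\frac{(h,q)}{q^{m+1}}.
\]
Let $(\epsilon_1,\epsilon_2)$ be $(1,1)$, $(-1,1)$ or $(0,-1)$ according as $a_1\equiv1$, $3$ or $2\pmod 4$, and let $\epsilon_m=1$ for $m\ge3$. For $1\le k\le\ell$ define
\begin{align*}
W_\ell(q)&=\sum_{m\ge1}\Big((1-t_m+b_m)^\ell-(1-t_m)^\ell\Big),\\
B_k(q)&=\sum_{m\ge1}\Big((b_m-t_m)^k(1-t_m+b_m)^{\ell-k}-(-t_m)^k(1-t_m)^{\ell-k}\Big)\qquad(q\ne2),\\
B_k(2)&=\sum_{m\ge1}(\epsilon_mb_m)^k(1-t_m+b_m)^{\ell-k}.
\end{align*}

\begin{thm}[Péringuey; GRH]\label{main}
Let $\Na(x)$ count the $\ell$-almost primes $n\le x$ modulo which $a$ is a generalized primitive root. Then
\[
\Na(x)=C_\ell(a)\,\frac{x(\log\log x)^{\ell-1}}{(\ell-1)!\,\log x}\,(1+o(1)),
\]
where the constant $C_\ell(a)$ is positive and is given by
\[
C_\ell(a)=\big(1+V_\ell(a_1)\big)\prod_q\big(1-W_\ell(q)\big),\qquad
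V_\ell(a_1)=\sum_{k=1}^\ell\binom\ell k\prod_{q\mid 2a_1}\frac{-B_k(q)}{1-W_\ell(q)}.
\]
\end{thm}

In \cite[Théorème 1]{Per}, $W_\ell$ and $V_\ell$ are written as finite multiple sums. We recover exactly those expressions in Section~\ref{link}, by summing geometric series.

The only earlier proof we know is Péringuey's. It carries Hooley's argument over to products $p_1\cdots p_\ell$. This calls for a dissection according to the size of $p_2\cdots p_\ell$, a Selberg--Delange analysis of a product of powers of $\ell$ Dedekind zeta functions, and the evaluation of an inclusion--exclusion sum over factorizations indexed by the subsets of $\{1,\dots,\ell\}$. We replace the first two steps by the following statement, whose proof takes a few lines.

Let $\PP$ be the set of primes. For $S\subset\PP^\ell$ put
\[
N(S;x)=\#\{(p_1,\dots,p_\ell)\in S:\ p_1\cdots p_\ell\le x\},\qquad T_\ell(x)=N(\PP^\ell;x).
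\]
Let $\du(S)$ and $\dl(S)$ be the upper and lower limits of $N(S;x)/T_\ell(x)$, and write $\dd(S)$ when they agree. For $\ell=1$ these are the usual natural densities of a set of primes.

\begin{thm}\label{product}
For arbitrary sets of primes $A_1,\dots,A_\ell$,
\[
\prod_i\dl(A_i)\le\dl(A_1\times\dots\times A_\ell)\le\du(A_1\times\dots\times A_\ell)\le\prod_i\du(A_i).
\]
\end{thm}

As in \cite[Théorème 3]{Per}, half of Theorem~\ref{main} needs no hypothesis.

\begin{thm}[Péringuey]\label{uncond}
Unconditionally, $\displaystyle\Na(x)\le C_\ell(a)\,\frac{x(\log\log x)^{\ell-1}}{(\ell-1)!\,\log x}\,(1+o(1))$.
\end{thm}

Several ingredients are borrowed, although we prove them again. Lemma~\ref{criterion} recasts the criterion of \cite[Lemme 2]{Per}, and the probabilistic meaning of $W_\ell(q)$ comes from the heuristic of \cite[\S3]{Per}. Lemma~\ref{tail} is Hooley's argument, and Lemma~\ref{kummer} is classical \cite{Hooley,Wagstaff}. Writing an Artin-type density as a sum of two Euler products is the idea of Lenstra, Moree and Stevenhagen \cite{LMS}. Theorem~\ref{product} may well be folklore; a version for primes in prescribed residue classes is \cite[Lemma 9]{BFL}. What we add is the use of Theorem~\ref{product} for both the main term and the error term, and the description by the parity of a maximum, which removes the combinatorics.

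Section~\ref{char} gives that description. Sections~\ref{large} and~\ref{small} concern a single prime $p$, and treat the large and the small $q$ respectively. Section~\ref{transfer} proves Theorem~\ref{product}, Section~\ref{term} computes the density, and Section~\ref{final} concludes. Besides the theorems of Mertens and Brun--Titchmarsh, the analytic results we quote are \eqref{GRH}, \eqref{PIT} and \eqref{Landau}.

\section{Characterization of generalized primitive roots}\label{char}

Let $\ind(p)=(p-1)/\ord_p(a)$ if $p\nmid a$, and set $\ind(p)=1$ if $p\mid a$. Define non-negative integers
\[
X_q(p)=2\nu_q(p-1)-\one_{q\mid\ind(p)},\qquad Y_q=Y_q(p_1,\dots,p_\ell)=\max_iX_q(p_i).
\]

\begin{lem}\label{criterion}
Let $p_1,\dots,p_\ell$ be distinct primes not dividing $a$. Then $a$ is a generalized primitive root modulo $n=p_1\cdots p_\ell$ if and only if $Y_q$ is even for every $q$.
\end{lem}

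\begin{proof}
By the Chinese remainder theorem, $\lambda(n)$ is the least common multiple of the $p_i-1$, and $\ord_n(a)$ is that of the $(p_i-1)/\ind(p_i)$. Let $v=\nu_q(\lambda(n))$. If some $p_i$ has $\nu_q(p_i-1)=v$ and $q\nmid\ind(p_i)$, then $\nu_q(\ord_n(a))=v$ and $Y_q=2v$. Otherwise $\nu_q(\ord_n(a))<v$ and $Y_q=2v-1$.
\end{proof}

Accordingly we put
\[
\GG_\ell(y)=\{(p_1,\dots,p_\ell)\in\PP^\ell:\ Y_q\text{ is even for all }q\le y\},\qquad \GG_\ell=\bigcap_y\GG_\ell(y).
\]

\section{Hooley's splitting and the bound requiring GRH}\label{large}

GRH enters only through the conditional prime ideal theorem for Kummer fields \cite[\S5]{Hooley}: uniformly for $q$ prime and $x\ge2$,
\begin{equation}\label{GRH}
\#\{p\le x:\ q\mid\ind(p)\}=\frac{\Li(x)}{[\Q(\xi_q,\sqrt[q]a):\Q]}+O\big(\sqrt x\log(qx)\big).
\end{equation}
For $q>h$ the polynomial $Z^q-a$ is irreducible over $\Q$, so the degree is $q(q-1)$.

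\begin{lem}[Hooley; GRH]\label{tail}
Let $y\ge h$ be an integer, and let $E_y$ be the set of primes $p$ such that $\ind(p)$ has a prime factor $q>y$. Then $\du(E_y)\le1/y$.
\end{lem}

\begin{proof}
Put $z_1=\sqrt x/\log^3x$ and $z_2=\sqrt x\log x$. We count the $p\le x$ in $E_y$ according to the size of $q$.

By \eqref{GRH}, the range $y<q\le z_1$ contributes at most $\Li(x)/y+O(x/\log^2x)$.

In the range $z_1<q\le z_2$ we use only that $p\equiv1\pmod q$. By the Brun--Titchmarsh inequality and Mertens' theorem, the contribution is
\[
\ll\frac x{\log x}\sum_{z_1<q\le z_2}\frac1q=o\Big(\frac x{\log x}\Big).
\]

If $q>z_2$, then $p$ divides $a^m-1$ with $m=\ord_p(a)<\sqrt x/\log x$. The non-zero integer $a^m-1$ has $O(m)$ prime factors, so there are $O(x/\log^2x)$ such $p$.
\end{proof}

\section{Primes splitting completely in certain number fields}\label{small}

Landau's prime ideal theorem \cite{Landau2} shows unconditionally that, for a fixed Galois number field $K$,
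\begin{equation}\label{PIT}
\#\{p\le x:\ p\text{ splits completely in }K\}=\frac{\pi(x)}{[K:\Q]}+O_K\Big(\frac x{\log^2x}\Big).
\end{equation}
Let $D$ be the discriminant of $\Q(\sqrt a)$. Thus $D=a_1$ if $a_1\equiv1\pmod4$, and $D=4a_1$ otherwise. The conductor of this field is $|D|$, so $\sqrt a\in\Q(\xi_M)$ if and only if $D\mid M$.

\begin{lem}\label{kummer}
Let $\kappa$ be a squarefree divisor of $M\ge1$. The primes $p$ with $M\mid p-1$ and $\kappa\mid\ind(p)$ have density
\[
\frac{(h,\kappa)}{\kappa\,\varphi(M)}\big(1+\one_{2\mid\kappa}\one_{D\mid M}\big).
\]
\end{lem}

\begin{proof}
For $p\nmid aM$, the two conditions say that $Z^M-1$ and $Z^\kappa-a$ split into linear factors modulo $p$. Equivalently, $p$ splits completely in $K=\Q(\xi_M,\sqrt[\kappa]a)$. This field is the compositum of the extensions $\Q(\xi_M,\sqrt[q]a)$ of $\Q(\xi_M)$, for $q\mid\kappa$. By Kummer theory each has degree $1$ or $q$, so their degrees multiply.

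For $q=2$ the degree is $1$ exactly when $D\mid M$. For odd $q$ it is $1$ exactly when $q\mid h$. Indeed, if $q\nmid h$, the real root of the irreducible polynomial $Z^q-a$ generates a non-normal field, which cannot lie in the abelian field $\Q(\xi_M)$. Now apply \eqref{PIT}.
\end{proof}

Define functions $F_q$ and $F_q^*$ on the non-negative integers as follows, where $m\ge1$:
\begin{gather*}
F_q(2m-2)=1-t_m,\qquad F_q(2m-1)=1-t_m+b_m,\\
F_2^*(2m-2)=0,\qquad F_2^*(2m-1)=\epsilon_mb_m,\qquad
F_q^*=F_q-\one_{q\mid a_1}\quad(q\ne2).
\end{gather*}

\begin{prop}\label{law}
Let $y\ge2|a_1|$ and let $\mathbf n=(n_q)_{q\le y}$ be a family of non-negative integers. The set $A(\mathbf n)=\{p:\ X_q(p)\le n_q\text{ for all }q\le y\}$ has density
\[
\dd(A(\mathbf n))=\prod_{q\le y}F_q(n_q)+\prod_{q\le y}F_q^*(n_q).
\]
\end{prop}

\begin{proof}
For $e\in\{0,1\}$ and $m\ge e$, let $I_q(m,e)$ be the indicator function of the primes $p$ with $q^m\mid p-1$ and $q^e\mid\ind(p)$. Put
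\[
f_q(m,e)=\frac{(h,q)^e}{q^e\varphi(q^m)},\qquad
f_q^*(m,e)=f_q(m,e)\,\one_{m\ge\nu_q(D)}\,\one_{(q,e)\ne(2,0)}.
\]
All prime factors of $2D$ are at most $y$. So Lemma~\ref{kummer}, with $M=\prod q^{m_q}$ and $\kappa=\prod q^{e_q}$, says that the mean value of $\prod_{q\le y}I_q(m_q,e_q)$ over the primes is
\[
\prod_{q\le y}f_q(m_q,e_q)+\prod_{q\le y}f^*_q(m_q,e_q).
\]
Moreover
\begin{align*}
\one_{X_q\le2m-2}&=I_q(0,0)-I_q(m,0),\\
\one_{X_q\le2m-1}&=I_q(0,0)-I_q(m,0)+I_q(m,1)-I_q(m+1,1).
\end{align*}
By linearity in each factor, it suffices to check that these right-hand sides become the values of $F_q$ when $I_q$ is replaced by $f_q$, and those of $F_q^*$ when it is replaced by $f_q^*$.

For $f_q$ this follows from $t_m-t_{m+1}=q^{-m}$. For odd $q$, passing to $f_q^*$ changes nothing if $q\nmid a_1$, and deletes only the term $f_q(0,0)=1$ if $q\mid a_1$. For $q=2$ we have $f_2^*(m,0)=0$ and $f_2^*(m,1)=2^{-m}\one_{m\ge\nu_2(D)}$. Here $\nu_2(D)=0$, $2$ or $3$ according as $a_1\equiv1$, $3$ or $2\pmod4$, whence $f_2^*(m,1)-f_2^*(m+1,1)=\epsilon_mb_m$.
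\end{proof}

\section{From primes to almost primes}\label{transfer}

By a theorem of Landau (see \cite[Theorem 437]{HW}), for fixed $\ell\ge1$,
\begin{equation}\label{Landau}
\sum_{\substack{n\le x\\ \Omega(n)=\ell}}1\ \sim\sum_{\substack{n\le x\\ \Omega(n)=\ell}}\mu^2(n)\ \sim\ L_\ell(x):=\frac{x(\log\log x)^{\ell-1}}{(\ell-1)!\,\log x}.
\end{equation}
Hence $T_\ell(x)\sim\ell!\,L_\ell(x)$. In particular $T_{\ell-1}(x)=o(T_\ell(x))$, with the convention $T_0=1$.

\begin{proof}[Proof of Theorem~\ref{product}]
Given $\eta>0$, there is a constant $c$ such that, for \emph{all} $u\ge1$,
\[
(\dl(A_1)-\eta)\pi(u)-c\ \le\ \#\{p\le u:\ p\in A_1\}\ \le\ (\du(A_1)+\eta)\pi(u)+c.
\]
Let $S=A_2\times\dots\times A_\ell$. Take $u=x/(p_2\cdots p_\ell)$ and sum over the $(p_2,\dots,p_\ell)\in S$ with product at most $x$. The upper bound gives
\[
N(A_1\times S;x)\le(\du(A_1)+\eta)\,N(\PP\times S;x)+c\,T_{\ell-1}(x).
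\]
Divide by $T_\ell(x)$, let $x\to\infty$ and then let $\eta\to0$. We get $\du(A_1\times S)\le\du(A_1)\,\du(\PP\times S)$. In the same way the lower bound gives $\dl(A_1\times S)\ge\dl(A_1)\,\dl(\PP\times S)$. Repeating this in each of the other coordinates proves the theorem.
\end{proof}

\begin{rem}
Although we do not need it, the same argument gives the estimate that \cite[Théorème 2]{Per} obtains by the Selberg--Delange method. Let $\ell\ge2$, and suppose that each $A_i$ has counting function $\dd(A_i)\pi(u)+O(u/\log^2u)$ for $u\ge 2$, as in \eqref{PIT}. This error is $\ll\sum_{p\le u}1/\log p$, so each of the $\ell$ steps above costs
\[
\ll\sum_{p\le x}\frac{T_{\ell-1}(x/p)}{\log p}
\ll L_{\ell-1}(x)\sum_{p\le\sqrt x}\frac1{p\log p}+\frac{T_\ell(x)}{\log x}\ll L_{\ell-1}(x).
\]
Thus $N(A_1\times\dots\times A_\ell;x)=T_\ell(x)\prod_i\dd(A_i)+O(L_{\ell-1}(x))$. It remains to insert the classical refinement $T_\ell=\ell!\,L_\ell+O(L_{\ell-1})$ of \eqref{Landau} (see \cite[Chapter II.6]{Ten}).
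\end{rem}

\section{Computation of the main term}\label{term}

We first check that the constants are well defined. Since $b_m\le q^{-m}=t_m-t_{m+1}$, telescoping gives $0\le W_\ell(q)\le1-(1-t_1)^\ell$. This bound is less than $1$ for odd $q$, and the inequality is strict for $q=2$, where $b_m<q^{-m}$. So $W_\ell(q)<1$ for all $q$. By the mean value theorem, $W_\ell(q)\le\ell\sum_mb_m\ll q^{-2}$. Hence $\prod_q(1-W_\ell(q))$ converges to a positive number.

\begin{prop}\label{density}
For $y\ge2|a_1|$ we have $\displaystyle\dd(\GG_\ell(y))=\big(1+V_\ell(a_1)\big)\prod_{q\le y}\big(1-W_\ell(q)\big)$.
\end{prop}

\begin{proof}
The tuples with $Y_q\le n_q$ for all $q\le y$ form the Cartesian power $A(\mathbf n)^\ell$. By Theorem~\ref{product}, Proposition~\ref{law} and the binomial theorem,
\[
\dd\big(A(\mathbf n)^\ell\big)=\sum_{k=0}^\ell\binom\ell k\prod_{q\le y}\Phi_{q,k}(n_q),\qquad\text{where }\Phi_{q,k}=(F_q^*)^kF_q^{\ell-k}.
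\]
The sum $\sum_{n=0}^{2J}(-1)^n\one_{Y_q\le n}$ equals $1$ if $Y_q$ is even and at most $2J$, and $0$ otherwise. So, by linearity, the tuples of $\GG_\ell(y)$ lying in $A(2J,\dots,2J)^\ell$ have density
\begin{equation}\label{trunc}
\sum_{k=0}^\ell\binom\ell k\prod_{q\le y}\Big(\Phi_{q,k}(2J)-\sum_{m=1}^J\big(\Phi_{q,k}(2m-1)-\Phi_{q,k}(2m-2)\big)\Big).
\end{equation}
Let $J\to\infty$. Then $F_q(2J)\to1$ for all $q$, and $F_q^*(2J)\to0$ for $q\mid2a_1$. Thus the density of $A(2J,\dots,2J)^\ell$ tends to $1$, so $\dd(\GG_\ell(y))$ exists and is the limit of \eqref{trunc}.

If $k=0$ or $q\nmid2a_1$, then $\Phi_{q,k}=F_q^\ell$, and the factor at $q$ tends to $1-W_\ell(q)$. Otherwise $\Phi_{q,k}(2J)\to0$, and the factor tends to $-B_k(q)$. This is the stated formula.
\end{proof}

\begin{prop}\label{positive}
We have $C_\ell(a)\ge C_1(a)^\ell>0$.
\end{prop}

\begin{proof}
A maximum of even numbers is even, so $\GG_1(y)^\ell\subset\GG_\ell(y)$. The first inequality follows from Theorem~\ref{product} and Proposition~\ref{density} on letting $y\to\infty$.

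Now take $\ell=1$. Then $W_1(q)=(h,q)/(q(q-1))$ is at most $1/2$, and is less than $1/2$ for $q\ge5$. Also $B_1(q)=W_1(q)$, except that $B_1(2)=0$ when $a_1\not\equiv1\pmod4$. So $V_1(a_1)$ is a product of numbers in $[-1,0]$. It could equal $-1$ only if $a_1\equiv1\pmod 4$ and $a_1$ has no prime factor $q\ge5$. As $a_1\ne1$, this forces $a_1=-3$. But then there are two factors and $V_1(a_1)\ge0$. Hence $1+V_1(a_1)>0$ in all cases.
\end{proof}

\section{Link with Péringuey's constant and proof of the theorems}\label{final}

\subsection{The constant as a finite sum}\label{link}

Let $\tilde a_1=|a_1|/(2,a_1)$. For $1\le k\le\ell$, let $\mathcal D$ be the set of integer pairs $(i,j)\ne(0,0)$ with $0\le i\le k$ and $0\le j\le\ell-k$. The statement in \cite{Per} uses the quantities
\begin{align*}
\sigma(a_1,k)&=\epsilon_1^k\,2^{k-\ell}+\epsilon_2^k\,2^{k-2\ell}5^{\ell-k},\\
\delta_\ell(k)&=\sigma(a_1,k)+2^{\ell-2k}\sum_{s=0}^{\ell-k}\binom{\ell-k}s2^{-3s}\sum_{r=0}^{\ell-k-s}\binom{\ell-k-s}r\frac{(-1)^r2^{-r}}{2^{k+s+r}-1},\\
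R_q(s)&=\sum_{r=0}^{\ell-s}\binom{\ell-s}r\frac{(-1)^r(q-1)^{\ell-s-r}}{(q^{s+r}-1)(q-2)^{\ell-s}},
\end{align*}
and the multiplicative functions given at odd primes by
\[
G^k_{i,j}(q)=\binom ki\binom{\ell-k}j\Big(\frac{(q-1)(h,q)}{q^2(q-2)}\Big)^{i+j}(2-q)^i\big(1+R_q(k+j)\big).
\]

\begin{prop}\label{match}
The numbers $W_\ell(q)$ and $V_\ell(a_1)$ are those of \cite[Théorème 1]{Per}. That is,
\begin{gather*}
W_\ell(q)=\sum_{i=1}^\ell\binom\ell i\sum_{j=0}^{\ell-i}\binom{\ell-i}j\frac{(-1)^jq^{i+j}(h,q)^i}{q^{2i}(q-1)^j(q^{i+j}-1)},\\
V_\ell(a_1)=\mu(2\tilde a_1)\,H_2(\ell,a_1)\prod_{q\mid2a_1}\big(1-W_\ell(q)\big)^{-1},
\end{gather*}
where
\[
H_2(\ell,a_1)=\sum_{k=1}^\ell\binom\ell k\frac{\delta_\ell(k)}{2^{\ell+k}}\,\mu(\tilde a_1)^k\Big(\prod_{q\mid\tilde a_1}\frac{(q-2)^{\ell-k}}{(q-1)^\ell}\Big)\sum_{\prod_{\mathcal D}a_{i,j}=\tilde a_1}\ \prod_{\mathcal D}G^k_{i,j}(a_{i,j}).
\]
\end{prop}

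\begin{proof}
For $W_\ell(q)$, expand its definition in powers of $b_m$ and $t_m$, and use
\[
\sum_{m\ge1}b_m^it_m^j=\frac{(h,q)^iq^{j-i}}{(q-1)^j(q^{i+j}-1)}.
\]
Since $\tilde a_1$ is squarefree, the sum over factorizations in $H_2$ equals $\prod_{q\mid\tilde a_1}\sum_{\mathcal D}G^k_{i,j}(q)$. The formula for $V_\ell$ therefore follows from the two identities
\begin{equation}\label{local}
B_k(2)=\frac{\delta_\ell(k)}{2^{\ell+k}},\qquad
B_k(q)=(-1)^k\frac{(q-2)^{\ell-k}}{(q-1)^\ell}\sum_{\mathcal D}G^k_{i,j}(q)\quad(q\ne2).
\end{equation}

In $B_k(2)$, the terms $m=1,2$ add up to $\epsilon_1^k4^{-\ell}+\epsilon_2^k8^{-\ell}5^{\ell-k}=2^{-\ell-k}\sigma(a_1,k)$. In the other terms, expand $(1-t_m+b_m)^{\ell-k}$ and use
\[
\sum_{m\ge3}b_m^{k+s}t_m^r=\frac{2^{-3k-3s-r}}{2^{k+s+r}-1}.
\]
This gives the first identity.

For odd $q$ we have $b_m=\theta t_m$ with $\theta=(q-1)(h,q)/q^2$. Expanding in powers of $b_m$,
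\[
B_k(q)=\sum_{(i,j)\in\mathcal D}\binom ki\binom{\ell-k}j(-1)^{k-i}\theta^{i+j}\sum_{m\ge1}t_m^{k+j}(1-t_m)^{\ell-k-j}.
\]
Setting aside the term $m=1$ and expanding the others, we find for $1\le s\le\ell$ that
\begin{align*}
\sum_{m\ge1}t_m^s(1-t_m)^{\ell-s}
&=\frac{(q-2)^{\ell-s}}{(q-1)^\ell}+\sum_{r=0}^{\ell-s}\binom{\ell-s}r\frac{(-1)^r}{(q-1)^{s+r}(q^{s+r}-1)}\\
&=\frac{(q-2)^{\ell-s}}{(q-1)^\ell}\big(1+R_q(s)\big).
\end{align*}
Taking $s=k+j$ gives the second identity in \eqref{local}.
\end{proof}

\begin{rem}
For $\ell=2$ the formulas give $V_2(a_1)=-1/7$ when $a=2$, and $V_2(a_1)=1/98$ when $a=3$. With $\prod_q(1-W_2(q))\approx0.3759$, this yields $C_2(2)\approx0.322$ and $C_2(3)\approx0.380$. The first value agrees with the numerical table of \cite{Per}. For the second that table lists $0.3950$, which is what one gets by reversing the sign of the term $k=2$. By Proposition~\ref{match}, the discrepancy concerns the table and not the theorem.
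\end{rem}

\subsection{Proof of Theorems \ref{main} and \ref{uncond}}

By \eqref{Landau}, all but $o(L_\ell(x))$ of the $\ell$-almost primes up to $x$ are products of $\ell$ distinct primes, and only $o(L_\ell(x))$ of the tuples counted by $T_\ell(x)$ have a repeated entry. The tuples with an entry dividing $a$ number $O(T_{\ell-1}(x))$. Lemma~\ref{criterion} therefore gives
\[
\frac{\Na(x)}{L_\ell(x)}=\frac{N(\GG_\ell;x)}{T_\ell(x)}+o(1).
\]

We have $\GG_\ell\subset\GG_\ell(y)$, and $\dd(\GG_\ell(y))\to C_\ell(a)$ as $y\to\infty$ by Proposition~\ref{density}. Hence $\du(\GG_\ell)\le C_\ell(a)$. Since $C_\ell(a)>0$ by Proposition~\ref{positive}, Theorem~\ref{uncond} follows.

Now assume GRH, and let $y\ge\max(h,2|a_1|)$ be an integer. A tuple in $\GG_\ell(y)\setminus\GG_\ell$ has $Y_q$ odd for some $q>y$, so one of its entries lies in $E_y$. By Theorem~\ref{product} and Lemma~\ref{tail},
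\[
\du\big(\GG_\ell(y)\setminus\GG_\ell\big)\le\ell\,\du\big(E_y\times\PP^{\ell-1}\big)\le\frac\ell y.
\]
Thus $\dl(\GG_\ell)\ge\dd(\GG_\ell(y))-\ell/y$. Letting $y\to\infty$ gives $\dd(\GG_\ell)=C_\ell(a)$, which proves Theorem~\ref{main}.\qed

\end{document}
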